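# Harmonic analysis on all quantum bounded symmetric domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Plancherel theorem for every irreducible quantum bounded symmetric domain, including the two exceptional ones. We also solve the quantum Capelli and Shimura eigenvalue problems, prove the quantum Faraut–Korányi formula, and determine the noncommutative Shilov boundary. The proofs are uniform in the type and hold for every $0<q<1$.

## 1. Introduction

Letzter, Sahi and Salmasian [LSS1] built quantum Weyl algebras for three families of matrices. Their aim was to quantize the Kostant–Sahi invariant theory of Jordan algebras, and they expected other symmetric pairs to follow. Classically, that theory covers all Hermitian symmetric spaces and is closely tied to their harmonic analysis. Sinel'shchikov and Vaksman [SV1, SV2, V1] quantized all these spaces, but the main explicit theorems have been available only for certain matrix families.

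To my knowledge, the best previous results are the following.

* **Plancherel theorem.** It is known for the quantum disc [V2] and ball [SZ1], and its radial form is known for square matrices [BK]. The general case is stated as open in [V2] and [BSV].
* **Capelli eigenvalues.** The classical problem was solved by Sahi [S1]. The quantum problem was solved for square matrices in [BKV, B], and, up to normalization, for symmetric, even skew-symmetric and square matrices in [LSS2].
* **Shimura eigenvalues.** The classical problem was solved by Sahi and Zhang [SaZ]. I know of no quantum version.
* **Faraut–Korányi formula** [FK]. A quantum version is known for square matrices [SZ2].
* **Maximum principle and Shilov boundary.** These are known for the ball [SV3], symmetric $2\times2$ matrices [JT], and square matrices [BGT].

We solve all five problems for all irreducible domains. The key step is a rigidity property of Macdonald's operator (Lemma 6). It replaces the use of the centre of the quantum group in [LSS2].

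### Setting

Let $\mathfrak g$ be a complex simple Lie algebra with simple roots $\alpha_i$. Let $\alpha_0$ be a simple root with coefficient $1$ in the highest root, and let $\varpi$ be its fundamental weight. Normalize $(\alpha_0,\alpha_0)=2$. The index $j$ always denotes a node other than $0$.

The root $\alpha_0$ defines a grading $\mathfrak g=\mathfrak p^-\oplus\mathfrak k\oplus\mathfrak p^+$. Let $\gamma_1>\dots>\gamma_r$ be Harish-Chandra's strongly orthogonal roots, with $\gamma_1$ the highest root. The positive roots of $\mathfrak k$ project to their span as $0$, as $\frac12(\gamma_i-\gamma_k)$ with $i<k$ ($a$ roots each), or as $\frac12\gamma_i$ ($b$ roots each). If $r=1$, put $a=2$.

| $\mathfrak p^+$ | $m\times n$, $m\le n$ | symmetric $n\times n$ | skew $n\times n$ | Lie ball $\mathbb C^n$ | $E_6$ | $E_7$ |
|---|---|---|---|---|---|---|
| $r,a,b$ | $m,2,n-m$ | $n,1,0$ | $\lfloor n/2\rfloor,4,0$ or $2$ | $2,n-2,0$ | $2,6,4$ | $3,8,0$ |

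Fix $0<q<1$ and put $q_i=q^{(\alpha_i,\alpha_i)/2}$. Let $U=U_q(\mathfrak g)$, with
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,$$
$$K_i^*=K_i,\qquad E_j^*=K_jF_j,\qquad E_0^*=-K_0F_0 .$$
Let $U_{\mathfrak k}$ be generated by the $E_j,F_j$ and all $K_i^{\pm1}$. All our modules are sums of finite-dimensional $U_{\mathfrak k}$-modules with real weights. For $\ell\in\mathbb R$, let $\mathbb C_\ell$ be the one-dimensional $U_{\mathfrak k}$-module of weight $\ell\varpi$. A vector has *type $\ell$* if $U_{\mathfrak k}$ acts on it by this character.

Put
$$Q=q^2,\qquad t=q^a,\qquad s_\ell=q^{b+1-\ell},\qquad p=2+b+a(r-1).$$
Partitions have at most $r$ parts. Write $\bar\mu=(Q^{\mu_i}t^{r-i})_{i=1}^r$ and $n(\lambda)=\sum(i-1)\lambda_i$. The box $\square$ in row $i$ and column $k$ has content $c(\square)=Q^{k-1}t^{1-i}$. With products over the boxes of $\lambda$, set
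$$(u)_\lambda=\prod(1-uc(\square)),\qquad \tau_\lambda=\prod c(\square),$$
$$n_\lambda=\frac{t^{n(\lambda)}}{\prod(1-Q^{\mathrm{arm}+1}t^{\mathrm{leg}})},\qquad \beta_\lambda=(-t^{1-r})^{|\lambda|}\frac{n_\lambda}{\tau_\lambda}.$$
Let $P_\lambda$, $R_\lambda(x)$ and $R_\lambda(x;s)$ be the monic Macdonald, Knop–Sahi and Okounkov polynomials with parameters $(Q,t)$; see §2. Let $W$ be the group of permutations and inversions of $x_1,\dots,x_r$.

Let $A\subset U^+$ be the algebra generated by $\mathrm{ad}(U_{\mathfrak k})E_0$. It has the Hua–Schmid decomposition $A=\bigoplus_\lambda A_\lambda$, where $A_\lambda$ is simple of highest weight $\sum\lambda_i\gamma_i$. Put $z=(q^{-1}-q)^{1/2}E_0$.

There is a unique $U_{\mathfrak k}$-invariant inner product on $A$ with $\|1\|=1$ for which left multiplication by $z$ satisfies $z^*z-Qzz^*=1$ (Lemma 1). We call it the *Fock* product. The *quantum Weyl algebra* $\mathcal W$ is generated by the left multiplications and their adjoints. It is the algebra $\mathrm{Pol}(\mathfrak p^-)_q$ of [SV1].

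Letting $h$ run over an orthonormal basis of $A_\lambda$, define the *Capelli* and *Shimura* operators
$$C_\lambda=\sum_h hh^*\in\mathcal W,\qquad L_\lambda=\sum_h hh^*\in U .$$
The star is the Fock adjoint in the first formula and the involution of $U$ in the second.

For a $U_{\mathfrak k}$-module $V$, let $M(V)\cong A\otimes V$ be the generalized Verma module generated by $V$ with $F_0V=0$. The dual of $V$ is denoted $V^\vee$.

### Results

**Theorem A (Faraut–Korányi formula).** On $A_\lambda$, the normalized invariant Hermitian form of $M(\mathbb C_\ell)$ is $(Q^\ell)_\lambda$ times the Fock product.

In particular, the form is positive semidefinite exactly for $\ell\in\{0,\frac a2,\dots,\frac{(r-1)a}2\}\cup(\frac{(r-1)a}2,\infty)$. This recovers the scalar case of [Ja].

**Theorem B (Capelli eigenvalues).** $C_\lambda$ acts on $A_\mu$ by $\beta_\lambda R_\lambda(\bar\mu)$.

For the three families of [LSS2], the parameters agree with those found there, after $q\mapsto q^2$ for symmetric matrices. We do not address whether the algebras of [LSS1] in types AI and AII are isomorphic to $\mathcal W$.

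Let $I_\ell=U\otimes_{U_{\mathfrak k}}\mathbb C_\ell$, with generator $w_0$. The algebra of *invariant differential operators* $\mathcal D_\ell\cong\mathrm{End}_U(I_\ell)^{\rm op}$ is the centralizer of $U_{\mathfrak k}$ in $U$, modulo the elements that kill $w_0$. It acts on the vectors of type $\ell$ in every $U$-module. The module $M(A_\mu^\vee\otimes\mathbb C_\ell)$ has exactly one such vector $w_\mu$, up to scale.

**Theorem C (Harish-Chandra isomorphism and Shimura eigenvalues).** For every real $\ell$, the $L_\lambda$ form a basis of $\mathcal D_\ell$, and
$$L_\lambda\mapsto \widehat L_\lambda(x)=s_\ell^{-|\lambda|}\beta_\lambda R_\lambda(x;s_\ell)$$
defines an algebra isomorphism $\mathcal D_\ell\to\mathbb C[x_1^{\pm1},\dots,x_r^{\pm1}]^W$. Each $L\in\mathcal D_\ell$ acts on $w_\mu$ by $\widehat L(s_\ell\bar\mu)$.

Let $\mathcal F$ be the $U$-module of finite functions on the quantum domain, and let $L^2_q$ be its completion for the invariant integral [SV2]; see §7. The $U_{\mathfrak k}$-invariant functions have a basis $f_\mu$, where $f_\mu$ acts on Fock space as the projection onto $A_\mu$. Normalize $\int f_0=1$.

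With $s=q^{b+1}$, let $\mathrm{Pl}$ be the probability measure on $\mathbb T^r/W$ with density proportional to
$$\left|\prod_i\frac{(x_i^2;Q)_\infty}{(sx_i;Q)_\infty^2}\prod_{i<k}\frac{(x_ix_k;Q)_\infty\,(x_i/x_k;Q)_\infty}{(tx_ix_k;Q)_\infty\,(tx_i/x_k;Q)_\infty}\right|^2 .$$
Its orthogonal polynomials are the Koornwinder polynomials $\mathsf K_\mu(x)=\mathsf K_\mu(x;Q,t;s,s,0,0)$.

**Theorem D (Plancherel theorem).**

1. For each $x\in\mathbb T^r/W$ there is a simple unitary $U$-module $\mathcal H_x$ whose $U_{\mathfrak k}$-invariants are spanned by a unit vector $v_x$, with $Lv_x=\widehat L(x)v_x$ for $L\in\mathcal D_0$. These modules are pairwise inequivalent.
2. The map $\xi f_0\mapsto(\xi v_x)_x$, $\xi\in U$, extends to a unitary isomorphism
$$L^2_q\cong\int^\oplus_{\mathbb T^r/W}\overline{\mathcal H_x}\;d\mathrm{Pl}(x).$$
3. It sends $f_\mu$ to $\big(\int f_\mu\big)\dfrac{\mathsf K_\mu(x)}{\mathsf K_\mu(s\bar0)}\,v_x$. Thus the values of the spherical functions are normalized Koornwinder polynomials.

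Let $\mathcal C$ be the $C^*$-closure of $\mathcal W$ on Fock space, and let $\mathcal O\subset\mathcal C$ be the closure of $A$. Following Arveson [Ar], a closed ideal is a *boundary ideal* if the quotient map is completely isometric on $\mathcal O$. The largest one is the *Shilov ideal*. Write $C_1$ for $C_{(1)}$.

**Theorem E (maximum principle).** The Shilov ideal of $\mathcal O$ in $\mathcal C$ is generated by the single element $\|C_1\|-C_1$.

## 2. Known facts used

### Quantum groups

The following facts are standard; see [J, Chs. 6–8], [V1, §§3.1, 3.3] and [KS, Ch. 8].

**(F1)** $A=\bigoplus A_n$ is a graded $U_{\mathfrak k}$-module algebra without zero divisors, generated by $A_1$. The weights of $A_1$ are the roots of $\mathfrak p^+$, each occurring once, and $z$ is its lowest weight vector. Multiplication $A\otimes A^*\otimes U_{\mathfrak k}\to U$ is bijective. The space $A$ is spanned by words in $z$ and the $\mathrm{ad}\,E_j$ applied to $1$.

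**(F2)** For $h\in U^+$ we have
$$[F_i,h]=\frac{K_i^{-1}r_i'(h)-r_i(h)K_i}{q_i-q_i^{-1}},\qquad r_i'(hh')=r_i'(h)h'+K_ihK_i^{-1}r_i'(h'),$$
where $r_i,r_i'$ are Lusztig's skew derivations. Only scalars are killed by all $r_i'$. Moreover $r_j(A)=0$ and $r_i'(A)\subset A$.

**(F3)** $U_{\mathfrak k}$-modules have a braiding $\sigma$. On weight vectors, $\sigma(v\otimes w)$ is $q^{(\mathrm{wt}\,v,\mathrm{wt}\,w)}w\otimes v$ plus terms in which $w$ is raised and $v$ is lowered. For unitary modules, $\sigma_{V,V'}^*=\sigma_{V',V}$. For a simple module of highest weight $\Lambda$, put $\theta=q^{(\Lambda,\Lambda+2\rho_{\mathfrak k})}$. On a simple summand $V$ of a tensor product of simple modules $V_1\otimes\dots\otimes V_n$, the full twist acts by $\theta(V)/\prod\theta(V_i)$.

The description of the roots gives $(2\rho_{\mathfrak k},\gamma_i)=a(r+1-2i)+b$. Hence
$$\theta(A_1)=q^p,\qquad\theta(A_\lambda)=\tau_\lambda^2\,q^{p|\lambda|}.\tag{1}$$
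Furthermore, with $\le$ denoting dominance,
$$A_\mu\text{ occurs in }A_\lambda\otimes A_\kappa\ \Longrightarrow\ \lambda,\kappa\subset\mu\ \text{ and }\ \mu\le\lambda+\kappa.\tag{2}$$
Indeed, $\sum(\mu_i-\lambda_i)\gamma_i$ must be a weight of $A_\kappa$, and roots of $\mathfrak p^+$ pair nonnegatively with each $\gamma_i$. Also, positive roots of $\mathfrak k$ pair nonnegatively with $\gamma_1+\dots+\gamma_i$.

### Polynomials

Write $e_k$ for the elementary symmetric polynomials.

**(P1)** [M, Ch. VI]. $P_\lambda$ is the monomial symmetric polynomial of $\lambda$ plus terms lower in dominance. It is an eigenfunction of
$$\mathsf D=\sum_i\prod_{k\ne i}\frac{ty_i-y_k}{y_i-y_k}\,T_i,\qquad T_i:y_i\mapsto Qy_i,$$
with eigenvalue $e_1(\bar\lambda)$. These eigenvalues differ for distinct comparable partitions. Also
$$\sum_\lambda n_\lambda P_\lambda(y)=\prod_i(y_i;Q)_\infty^{-1}.$$

**(P2)** [Kn, S2, O]; see [R, §3]. $R_\lambda(x)$ is a symmetric polynomial with top homogeneous part $P_\lambda$. It vanishes at $\bar\mu$ unless $\lambda\subset\mu$, and does not vanish at $\bar\lambda$.

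Similarly, $R_\lambda(x;s)$ is a symmetric polynomial in the $x_i+x_i^{-1}$ with top part $P_\lambda$, and its coefficients are Laurent polynomials in $s$. It vanishes at $s\bar\mu$ unless $\lambda\subset\mu$. If $0<s<1$, it does not vanish at $s\bar\lambda$.

**(P3)** [R, §3].
$$R_\lambda(s\bar0/u;s)=(-st^{r-1})^{-|\lambda|}\tau_\lambda^{-1}P_\lambda(\bar0)\,(u)_\lambda\,(s^2t^{r-1}/u)_\lambda .$$

**(P4)** [O], [R, §5]. Let $s=q^{b+1}$. The polynomial $\mathsf K_\mu$ is $R_\mu(x;s)$ plus terms of lower degree, and it is orthogonal to all polynomials of lower degree. Rains's Kadell-type integral, at Koornwinder parameters $(s,s,0,0)$, is
$$\int R_\lambda(x;s)\,d\mathrm{Pl}=(-st^{r-1})^{-|\lambda|}\tau_\lambda^{-1}P_\lambda(\bar0)\,(s^2t^{r-1})_\lambda .$$

## 3. The Fock product and the commutation relation

In $U$ we have
$$z^*z-Qzz^*=1-K_0^2.\tag{3}$$
Write $M_u=M(\mathbb C_\ell)$ with $u=Q^\ell$, and identify $M_u$ with $A$. Then $E_j,F_j$ act by $\mathrm{ad}$, and $A$ acts by left multiplication. By (F2), $z^*$ acts as $\partial-u\partial'$, where $\partial=(q^{-1}-q)^{-1/2}r_0'$ and $\partial'$ is independent of $u$. So the normalized invariant form $\langle\,,\rangle_u$ depends polynomially on $u$, and we may set $u=0$.

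**Lemma 1.** The form $\langle\,,\rangle=\langle\,,\rangle_0$ is positive definite. It is the only normalized $U_{\mathfrak k}$-invariant inner product with $z^*z-Qzz^*=1$.

*Proof.* The adjoint of $z$ is $\partial$. The relations
$$\partial z-Qz\partial=1,\qquad F_jz=zF_j,\qquad \partial E_j=q^{(\alpha_0,\alpha_j)}E_j\partial,$$
together with those of $U_{\mathfrak k}$, determine the Gram matrix of the words in (F1). The second relation holds because $z$ is a lowest weight vector, and the third follows from it by adjunction. This gives uniqueness.

A weight vector of minimal height in the radical is killed by $\partial$ and by all $F_j$. By (F2) it is a scalar, so the radical is zero.

The Gram matrix of the words of a given weight is continuous in $q\in(0,1]$. At $q=1$ it is the Gram matrix for the classical Fock product on $S(\mathfrak p^+)$. Its rank is the dimension of the weight space, which is constant. Hence it is positive semidefinite for all $q$. ∎

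The holomorphic part $\mathcal A$ of $\mathrm{Pol}(\mathfrak p^-)_q$ is isomorphic to $A$ as a $U_{\mathfrak k}$-module algebra [V1, §3.3]. Its lowest generator satisfies $z_{\rm low}^*z_{\rm low}-Qz_{\rm low}z_{\rm low}^*=1-Q$. Identify $z_{\rm low}$ with $(1-Q)^{1/2}z$. By Lemma 1, the faithful Fock representation of [SV2] is ours. Thus $\mathcal W=\mathrm{Pol}(\mathfrak p^-)_q$.

From now on, $M$ is either a $U$-module, in which case put $\eta=1$, or the Fock module $A$, in which case put $\eta=0$. Write $m$ for multiplication or action maps, and $m_n$ for the iterated map on $A_1^{\otimes n}$ or $A_1^{\otimes n}\otimes M$. Define
$$\delta_\lambda:M\to A_\lambda\otimes M,\qquad \delta_\lambda w=\sum_h h\otimes h^*w,$$
and put $\delta=\delta_{(1)}$.

The map $\delta_\lambda$ is $U_{\mathfrak k}$-linear, since its transpose is the action of $A_\lambda$ on the antidual of $M$. The operator $m\delta_\lambda$ is $L_\lambda$ or $C_\lambda$, so these commute with $U_{\mathfrak k}$. Fix an orthonormal weight basis $\{z_\alpha\}$ of $A_1$ containing $z$.

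**Lemma 2.** On $A_1\otimes M$,
$$\delta m=(1\otimes m)(\sigma\otimes1)(1\otimes\delta)+1-\eta\,\sigma_{M,A_1}\sigma_{A_1,M}.\tag{4}$$

*Proof.* Let $T$ be the difference of the two sides. It is $U_{\mathfrak k}$-linear. By (F3), the $z$-component of $T(z\otimes w)$ is
$$(z^*z-Qzz^*-1+\eta K_0^2)w,$$
which vanishes by (3) or Lemma 1.

Since $F_j(z\otimes w)=z\otimes F_jw$, the space $T(z\otimes M)$ is stable under all $F_j$. Suppose it is nonzero. Choose $\alpha$ of minimal height such that one of its elements has a nonzero $z_\alpha$-component. Then $z_\alpha\neq z$, so some $F_jz_\alpha\ne0$. Applying $F_j$ to that element contradicts minimality.

Thus $T$ kills $z\otimes M$, which generates $A_1\otimes M$. ∎

Let $\sigma_k$ braid the factors $k$ and $k+1$, and put
$$d_\pm=\sum_{k=0}^{n-1}\sigma_1^{\pm1}\cdots\sigma_k^{\pm1}.$$
Let $J$ be the double braiding of the first factor with all remaining factors. Then on $A_1^{\otimes n}\otimes M$,
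$$\delta m_n=(1\otimes m_n)\,\sigma_1\cdots\sigma_n\,(1^{\otimes n}\otimes\delta)+(1\otimes m_{n-1})(d_+-\eta Jd_-).\tag{5}$$
This follows from (4) by induction, using $J=\sigma_1(1\otimes J)\sigma_1$.

## 4. Proof of Theorem A

By Schur's lemma, $\langle\,,\rangle_u=N_\lambda(u)\langle\,,\rangle$ on $A_\lambda$. Here $N_\lambda$ is a real polynomial with $N_\lambda(0)=1$. Adjoints of the maps $m$ and $m_n$ will refer to the Fock product.

Define $S_n(u)\in\mathrm{End}(A_1^{\otimes n})$ by $\langle m_nh,m_nh'\rangle_u=\langle h,S_n(u)h'\rangle$. Apply (5) to $A_1^{\otimes n}\otimes1$, where $1\in M_u$. There $J=u\,\sigma_1\cdots\sigma_{n-1}\sigma_{n-1}\cdots\sigma_1$, so
$$S_n(u)=(1\otimes S_{n-1}(u))\,(d_+-u\,\sigma_1\cdots\sigma_{n-1}d'),$$
$$d'=1+\sigma_{n-1}+\dots+\sigma_{n-1}\cdots\sigma_1 .$$
Thus $S_n(0)=m_n^*m_n$ is the braided symmetrizer, the sum of the positive lifts of all permutations. In particular, it also equals $(S_{n-1}(0)\otimes1)d'$.

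Let $\Omega_n=\sigma_1\cdots\sigma_{n-1}(\Omega_{n-1}\otimes1)$ be the half twist. By naturality of the braiding and induction, $S_n(u)$ has degree at most $n$, and the coefficient of $(-u)^n$ is $\Omega_nS_n(0)$.

Let $|\lambda|=n$, and let $\tau'_\lambda$ be the coefficient of $(-u)^n$ in $N_\lambda$. Then $\Omega_nm_n^*=\tau_\lambda'm_n^*$ on $A_\lambda$. Since $\Omega_n^2$ is the full twist, (1) gives $\tau'_\lambda=\pm\tau_\lambda$.

To find the sign, take $u=Q^{-N}$ with $N\in\mathbb N$. The simple quotient of $M_u$ is finite-dimensional, hence unitary for the compact real form. That real form differs from ours by the sign of $E_0^*$. So $(-1)^nN_\lambda(Q^{-N})\ge0$. Letting $N\to\infty$ gives $\tau'_\lambda=\tau_\lambda$, that is,
$$\Omega_nm_n^*=\tau_\lambda m_n^*\quad\text{on }A_\lambda.\tag{6}$$

Given $\mu\neq0$, choose $\lambda$ such that $A_1A_\lambda$ has nonzero projection to $A_\mu$. By (2), $\mu/\lambda$ is one box. Let $\delta^{u}$ be the map $\delta$ of $M_u$. It is affine in $u$, and $\delta^0=m^*$. For $h\in A_1\otimes A_\lambda$ and $h'\in A_\mu$,
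$$N_\mu(u)\langle mh,h'\rangle=N_\lambda(u)\langle h,\delta^uh'\rangle.\tag{7}$$
So $N_\mu/N_\lambda$ is affine in $u$. Comparing constant and leading coefficients, it equals $1-u\tau_\mu/\tau_\lambda=1-uc(\mu/\lambda)$. Induction gives $N_\mu(u)=(u)_\mu$. ∎

## 5. Invariant kernels are Macdonald polynomials

Give $G=\bigoplus_n\mathrm{End}_{U_{\mathfrak k}}(A_n)$ the associative product $X\cdot Y=m(X\otimes Y)m^*$. The projections $\Theta_\lambda$ onto $A_\lambda$ form a basis. Write
$$\Theta_\lambda\Theta_\kappa=\sum_\mu g_{\lambda\kappa}^\mu\Theta_\mu,\qquad m^*_{\lambda\kappa}=(\Theta_\lambda\otimes\Theta_\kappa)m^*.$$
Then $g^\mu_{\lambda\kappa}=\|m^*_{\lambda\kappa}h\|^2$ for a unit vector $h\in A_\mu$. Since $C_\lambda=m(\Theta_\lambda\otimes1)m^*$, its eigenvalue on $A_\mu$ is
$$C_\lambda(\mu)=\sum_\kappa g^\mu_{\lambda\kappa}.\tag{8}$$

**Lemma 3.** On $A_\mu$,
$$\sigma m^*_{\lambda\kappa}=\frac{\tau_\mu}{\tau_\lambda\tau_\kappa}\,m^*_{\kappa\lambda}.\tag{9}$$
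The algebra $G$ is the commutative polynomial ring on $\Theta_{(1^k)}$, $1\le k\le r$. The product of these generators over the columns of $\lambda$ is a nonzero multiple of $\Theta_\lambda$ plus terms lower in dominance.

*Proof.* Put $k=|\lambda|$ and $l=|\kappa|$. Apply (6) to the factorizations
$$m^*_{k+l}=(m_k^*\otimes m_l^*)m^*,\qquad \Omega_{k+l}=\sigma_{A_1^{\otimes k},A_1^{\otimes l}}(\Omega_k\otimes\Omega_l).$$
Since $m_l^*\otimes m_k^*$ is injective, this gives (9).

By (1), $\sigma^*\sigma$ acts by $(\tau_\mu/\tau_\lambda\tau_\kappa)^2$ on the $A_\mu$-isotypic part of $A_\lambda\otimes A_\kappa$. Taking norms in (9) gives $g^\mu_{\lambda\kappa}=g^\mu_{\kappa\lambda}$.

A product of highest weight vectors is a nonzero highest weight vector, so $g_{\lambda\kappa}^{\lambda+\kappa}>0$. The remaining claims follow from (2). ∎

Put $\varepsilon_\pm(\mu)=\sum_{\square\in\mu}c(\square)^{\pm1}$. Let $\varepsilon_\pm$ also denote the operator acting on each $A_\mu$ by this scalar.

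**Lemma 4.** We have the Chu–Vandermonde identity
$$(uv)_\mu=\sum_{\lambda,\kappa}g^\mu_{\lambda\kappa}\,(u)_\lambda\,(v)_\kappa\,u^{|\kappa|}.\tag{10}$$
Moreover, $C_1=\varepsilon_+$ and $m_nd_\pm=\varepsilon_\pm m_n$ on $A_1^{\otimes n}$.

*Proof.* The adjoint of the Leibniz rule for $\partial$ is
$$m^*z=(z\otimes1+\mathrm{ad}K_0\otimes z)\,m^*.$$
So for $u,v>0$, the map $(1\otimes u^{\deg/2})m^*:M_{uv}\to M_u\otimes M_v$ commutes with $z$ and the $E_j$. It is therefore the $U$-homomorphism sending $1$ to $1\otimes1$. By uniqueness of the normalized invariant form, it preserves the forms. Theorem A now gives (10).

Let $n=|\mu|$. The coefficients of $u^1v^0$ and $u^nv^{n-1}$ in (10) give
$$\sum_\lambda g^\mu_{1\lambda}=\varepsilon_+(\mu),\qquad\sum_\lambda g^\mu_{1\lambda}\,c(\mu/\lambda)^{-1}=\varepsilon_-(\mu).\tag{11}$$
The first identity says $C_1=\varepsilon_+$.

Applying (5) to the generators of the Fock module and of $M_u$ gives
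$$(1\otimes m_{n-1})d_+=\delta^0m_n,\qquad(1\otimes m_{n-1})d_-=J^{-1}(\delta^0-\delta^u)m_n .$$
Consider the component $A_\mu\to A_1\otimes A_\lambda$, and put $c=c(\mu/\lambda)$. There $\delta^0-\delta^u=uc\,m^*_{1\lambda}$ by (7), and $J=uc^2$ by (1). Apply $m$ and use (11). ∎

**Lemma 5 (Pieri rule).** If $w$ has type $\ell$ in a $U$-module, then
$$\big(L_1-\varepsilon_+(\lambda)+Q^{\ell-p}\varepsilon_-(\lambda)\big)L_\lambda w=\sum_\nu c(\nu/\lambda)\,g^\nu_{1\lambda}\,L_\nu w.\tag{12}$$
On the Fock module,
$$\big(C_1-\varepsilon_+(\lambda)\big)C_\lambda=\sum_\nu c(\nu/\lambda)\,g^\nu_{1\lambda}\,C_\nu.\tag{13}$$

*Proof.* Let $n=|\lambda|$. Lift $\delta_\lambda w$ to $\tilde w\in A_1^{\otimes n}\otimes M$ using a $U_{\mathfrak k}$-linear section of $m_n$. We compute $L_1L_\lambda w=m\delta m_n\tilde w$ by (5).

Associativity gives $(1\otimes\delta)\delta_\lambda=\sum_\nu(m^*_{\lambda1}\otimes1)\delta_\nu$. By (9), the first term of (5) therefore contributes the right side of (12).

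The vector $d_-\tilde w$ has type $\ell$. Hence $J$ acts on it by
$$\frac{\theta(\mathbb C_\ell)}{\theta(A_1)\,\theta(A_1^\vee\otimes\mathbb C_\ell)}=Q^{\ell-p}.$$
By Lemma 4, the second term of (5) contributes $(\varepsilon_+(\lambda)-Q^{\ell-p}\varepsilon_-(\lambda))L_\lambda w$.

For (13), repeat the argument with $\eta=0$ and arbitrary $w$. ∎

Let $\Lambda=\mathbb C[y_1,\dots,y_r]^{S_r}$ and $\Pi(\zeta)=\prod_i(\zeta y_i;Q)_\infty^{-1}\in\Lambda[[\zeta]]$. Call a linear operator $X$ on $\Lambda$ *first order* if
$$\Pi(\zeta)^{-1}X\,\Pi(\zeta)=X+\zeta X'$$
for some operator $X'$. Macdonald's operator $\mathsf D$ is first order, because $T_i\Pi=(1-\zeta y_i)\Pi\,T_i$.

**Lemma 6 (rigidity).** A first order operator that kills $1,e_1,\dots,e_r$ is zero.

*Proof.* Let $\mathcal X$ be the space of such operators, and let $X\in\mathcal X$. Put $\hat e_k=(-1)^ke_k$, with $\hat e_0=1$ and $\hat e_{r+1}=0$. Since $\Pi(Q\zeta)=\big(\sum\hat e_k\zeta^k\big)\Pi(\zeta)$, we have the operator identities
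$$X\hat e_k+X'\hat e_{k-1}=\hat e_kX+Q\,\hat e_{k-1}X'\qquad(1\le k\le r+1).\tag{14}$$
For $k=1$, this says $X'=[X,\hat e_1]/(Q-1)$. So $X'$ is first order and $X'1=0$. Applying (14) to $1$ then shows that $X'\in\mathcal X$.

Suppose $f$ is killed by every element of $\mathcal X$. Then (14) gives $X(\hat e_kf)=-X'(\hat e_{k-1}f)$. By induction on $k$, every $\hat e_kf$ is killed by all of $\mathcal X$. So the common kernel of $\mathcal X$ is an ideal containing $1$. ∎

**Proposition 7.** The map $\Theta_\lambda\mapsto n_\lambda P_\lambda$ is an algebra isomorphism $G\to\Lambda$.

*Proof.* The number $(Q^{-1})_\lambda$ is nonzero exactly when $\lambda$ has at most one column. By Lemma 3, we may identify $G$ with $\Lambda$ by
$$\sum_\lambda(Q^{-1})_\lambda\,(Q\zeta)^{|\lambda|}\,\Theta_\lambda=\prod_i(1-\zeta y_i).$$
Put $\Theta(\zeta)=\sum\zeta^{|\lambda|}\Theta_\lambda$. Identity (10) at $u=Q^{-1}$, $v=0$ says that $\Theta(Q\zeta)=\prod(1-\zeta y_i)\,\Theta(\zeta)$. Hence $\Theta(\zeta)=\Pi(\zeta)$.

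Define $X\Theta_\mu=\varepsilon_+(\mu)\Theta_\mu$. By (8),
$$\Theta_\lambda\Theta(\zeta)=\sum_\mu\zeta^{|\mu|-|\lambda|}C_\lambda(\mu)\Theta_\mu .$$
So (13) gives
$$X\big(\Theta_\lambda\Theta(\zeta)\big)=\Big(\varepsilon_+(\lambda)\Theta_\lambda+\zeta\sum_\nu c(\nu/\lambda)g^\nu_{1\lambda}\Theta_\nu\Big)\Theta(\zeta).$$
Thus $X$ is first order. Summing geometric series gives
$$\varepsilon_+(\mu)=\frac{t^{1-r}}{1-Q}\big(e_1(\bar0)-e_1(\bar\mu)\big).\tag{15}$$
Since $\Theta_{(1^k)}$ is a multiple of $e_k=P_{(1^k)}$, the operators $X$ and $t^{1-r}(e_1(\bar0)-\mathsf D)/(1-Q)$ agree on $1,e_1,\dots,e_r$. By Lemma 6 they are equal.

So $\Theta_\lambda$ is an eigenfunction of $\mathsf D$ with eigenvalue $e_1(\bar\lambda)$. By the triangularity in Lemma 3, it is a multiple of $P_\lambda$. Comparing $\Theta(\zeta)=\Pi(\zeta)$ with (P1) shows that the multiple is $n_\lambda$. ∎

With this identification, (8) becomes the generating function for the generalized binomial coefficients studied by Lassalle [La].

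## 6. Proofs of Theorems B and C

Write $e_1P_\lambda=\sum_\nu\psi_{\nu/\lambda}P_\nu$. Proposition 7 gives
$$g^\nu_{1\lambda}=\frac{n_\lambda\,\psi_{\nu/\lambda}}{(1-Q)\,n_\nu}.$$

**Shimura eigenvalues.** Let $s=s_\ell$, and assume first that $s<1$. Put $\tilde e(x)=\sum(x_i+x_i^{-1})$. Summing geometric series gives
$$\varepsilon_+(\mu)-Q^{\ell-p}\varepsilon_-(\mu)=\frac{t^{1-r}}{s(1-Q)}\big(\tilde e(s\bar0)-\tilde e(s\bar\mu)\big).\tag{16}$$

Let $L_\lambda(\mu)$ be the eigenvalue of $L_\lambda$ on $w_\mu$. The vector $\delta_\lambda w_\mu$ has type $\ell$ in $A_\lambda\otimes A\otimes A_\mu^\vee\otimes\mathbb C_\ell$. By (2), $L_\lambda(\mu)=0$ unless $\lambda\subset\mu$.

Write $w_\mu=m_n\tilde w$, with $\tilde w\in A_1^{\otimes n}\otimes A_\mu^\vee\otimes\mathbb C_\ell$ of type $\ell$. The first term of (5) kills $\tilde w$, and the second was computed in Lemma 5. So $L_1(\mu)$ equals (16).

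Put $\Phi_\lambda=s^{|\lambda|}\beta_\lambda^{-1}L_\lambda(\mu)$. Then (12) becomes
$$\big(\tilde e(s\bar\mu)-\tilde e(s\bar\lambda)\big)\Phi_\lambda=\sum_\nu\psi_{\nu/\lambda}\Phi_\nu.\tag{17}$$

The numbers $R_\lambda(s\bar\mu;s)$ satisfy the same recursion. Indeed,
$$\big(\tilde e(x)-\tilde e(s\bar\lambda)\big)R_\lambda(x;s)-\sum_\nu\psi_{\nu/\lambda}R_\nu(x;s)$$
has degree at most $|\lambda|$ and vanishes at every $s\bar\kappa$ with $|\kappa|\le|\lambda|$. By (P2) it is zero.

For $\lambda\subsetneq\mu$ we have $\tilde e(s\bar\mu)>\tilde e(s\bar\lambda)$, because $x+x^{-1}$ decreases on $(0,1)$. So a solution of (17) supported on $\{\lambda\subset\mu\}$ is determined by its value at $\mu$. Our two solutions are therefore proportional, and both equal $1$ at $\lambda=0$. This proves
$$L_\lambda(\mu)=s^{-|\lambda|}\beta_\lambda R_\lambda(s\bar\mu;s).$$
Both sides are Laurent polynomials in $q^\ell$, so the formula holds for all real $\ell$.

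**The isomorphism.** By (F1), $I_\ell\cong\bigoplus_{\kappa,\lambda}A_\kappa\otimes A_\lambda^\vee\otimes\mathbb C_\ell$. Its vectors of type $\ell$ thus have the basis $L_\lambda w_0$. So the $L_\lambda$ form a basis of $\mathcal D_\ell$, and $L\mapsto\widehat L$ is a linear bijection.

Each evaluation $L\mapsto\widehat L(s_\ell\bar\mu)$ is a character of $\mathcal D_\ell$. The points $s_\ell\bar\mu$ are Zariski dense, so the bijection is multiplicative. This proves Theorem C. ∎

**Capelli eigenvalues.** By (13) and (15), the numbers $\beta_\lambda^{-1}C_\lambda(\mu)$ satisfy (17) with $e_1(\bar\mu)-e_1(\bar\lambda)$ as the factor on the left. By (2) and (8), they vanish unless $\lambda\subset\mu$. The same uniqueness argument identifies them with $R_\lambda(\bar\mu)$. This proves Theorem B. ∎

## 7. Proof of Theorem D

We use the following properties of the finite functions, from [SV2, §§2–3] and [V1, §3.4].

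* $\mathcal F=\mathcal Af_0\mathcal A^*\cong\mathcal A\otimes\mathcal A^*$ lies in a $U$-module $*$-algebra in which $\mathcal A$ and $\mathcal A^*$ are $U$-stable.
* $f_0$ is a $U_{\mathfrak k}$-invariant projection, and $f_0\mathcal A_+=0$, where $\mathcal A_+$ is the part of positive degree.
* $E_0f_0\in\mathcal A_1f_0$, and
$$F_0f_0=-\frac{q^{1/2}}{q^{-2}-1}f_0z_{\rm low}^*,\qquad E_0z^*_{\rm low}=q^{-3/2}.$$
* The product $\langle f,f'\rangle=\int f^*f'$ makes $\mathcal F$ a unitary $U$-module, and $\mathcal F=Uf_0$.

Put $\varphi(\xi)=\langle f_0,\xi f_0\rangle$. This is the coefficient of $f_0$ in $\xi f_0$. In this section $s=q^{b+1}$, and hats refer to $\ell=0$.

**Lemma 8.** $\varphi(L)=\int\widehat L\,d\mathrm{Pl}$ for all $L\in\mathcal D_0$.

*Proof.* Consider operators $E_i,F_i,K_i$ satisfying the weight relations and the $[E_i,F_k]$ relations of $U$, except that
$$[E_0,F_0]=\frac{K_0-uK_0^{-1}}{q-q^{-1}}.\tag{18}$$
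Let $w$ satisfy $E_iw=0$ and $K_iw=w$. Write $L_\lambda$ as a combination of words in the $E_i$ times words in the $K_iF_i$. Commuting the $E_i$ to the right gives $L_\lambda w=H_\lambda(u)w$, for a universal polynomial $H_\lambda$. We evaluate it in two models.

First, $f_0\mathcal A^*$ is stable under $U_{\mathfrak k}$ and $F_0$. Its complement $\mathcal A_+f_0\mathcal A^*$ is stable under $U_{\mathfrak k}$ and $E_0$. Compress $E_0$ to $f_0\mathcal A^*$, so that it acts by $f_0h\mapsto f_0E_0h$. We have
$$F_0(f_0h)=f_0\Big(F_0h-\frac{q^{1/2}}{q^{-2}-1}z_{\rm low}^*K_0^{-1}h\Big).$$
The second term adds $K_0^{-1}/(q-q^{-1})$ to the commutator $[E_0,F_0]$. So (18) holds with $u=0$, and $\varphi(L_\lambda)=H_\lambda(0)$.

Second, let $V$ be the finite-dimensional simple module with highest weight vector $w$ of weight $N\varpi$. Rescaling $E_0$ and $K_0$ by $q^{-N}$ gives (18) with $u=Q^{-N}$. Hence, for the original action,
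$$u^{|\lambda|}L_\lambda w=H_\lambda(u)w .$$
The dual of $V$ is the simple quotient of $M_u$. By Theorem A, this is $\bigoplus_{\mu_1\le N}A_\mu\otimes\mathbb C_{-N}$. So $V$ is a quotient of $M(A^\vee_{(N^r)}\otimes\mathbb C_N)$, and $w$ is the image of a multiple of $w_{(N^r)}$.

Apply Theorem C with $\ell=N$, where $s_N=su^{1/2}$ and $\overline{(N^r)}=\bar0/u$. By (P3),
$$H_\lambda(u)=s^{-|\lambda|}\beta_\lambda\,(-st^{r-1})^{-|\lambda|}\tau_\lambda^{-1}P_\lambda(\bar0)\,(u)_\lambda\,(s^2t^{r-1})_\lambda .$$
This holds for infinitely many $u$, hence identically. At $u=0$, (P4) identifies it with $\int\widehat L_\lambda\,d\mathrm{Pl}$. ∎

**Parts 1 and 2.** For $\xi\in U$, write the $U_{\mathfrak k}$-invariant component of $\xi w_0\in I_0$ as $L^\xi w_0$, with $L^\xi\in\mathcal D_0$. Put $\varphi_x(\xi)=\widehat{L^\xi}(x)$. By Lemma 8,
$$\varphi=\int\varphi_x\,d\mathrm{Pl}.$$
The projection onto invariants commutes with the $L_\lambda$ and with $\mathrm{End}_U(I_0)$. So for linear combinations $L,L'$ of the $L_\lambda$,
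$$\varphi_x(L'\xi L)=\widehat{L'}(x)\,\varphi_x(\xi)\,\widehat L(x).$$
Each $L_\lambda$ is self-adjoint, and each $\widehat L_\lambda$ is real on $\mathbb T^r$. Therefore
$$0\le\|\xi Lf_0\|^2=\int|\widehat L(x)|^2\,\varphi_x(\xi^*\xi)\,d\mathrm{Pl}(x).$$
The functions $\widehat L$ are dense in $C(\mathbb T^r/W)$, and $\mathrm{Pl}$ has full support. Hence $\varphi_x(\xi^*\xi)\ge0$ for every $x\in\mathbb T^r$.

Let $(\mathcal H_x,v_x)$ be the GNS module of $\varphi_x$. It is a quotient of $I_0$, and $\|(L-\widehat L(x))v_x\|=0$. So its invariants are $\mathbb Cv_x$, and different $x$ give inequivalent modules.

A nonzero submodule cannot be orthogonal to the cyclic vector $v_x$. Projecting to invariants shows that it contains $v_x$. Thus $\mathcal H_x$ is simple.

The map in part 2 is isometric because $\varphi=\int\varphi_x\,d\mathrm{Pl}$. Its range is stable under multiplication by all $\widehat L$, and it is total in every fibre. So its range is dense.

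**Part 3.** Let $n=|\mu|$. For $h\in A_\mu$, the element $h^*\in U$ sends $f_0$ into $f_0\mathcal A_\mu^*$, by its $U_{\mathfrak k}$-type. The $E_i$ preserve $\mathcal Af_0(\mathcal A^*_\mu+\mathcal A^*_{<n})$. Hence
$$L_\mu f_0\in\mathbb Cf_\mu+\mathrm{span}\{f_\kappa:|\kappa|<n\}.$$
The $L_\mu f_0$ are linearly independent by Lemma 8, so this triangular system is invertible.

Thus $f_\mu=Lf_0$, where $\widehat L$ is a nonzero multiple of $R_\mu(x;s)$ plus terms of lower degree. The $f_\kappa$ are mutually orthogonal, so $\widehat L$ is orthogonal to all polynomials of lower degree. By (P4), it is a multiple of $\mathsf K_\mu$.

Finally, invariance of the integral gives $\int L_\lambda f_0=0$ for $\lambda\ne0$. Hence $\int Lf_0=\widehat L(s\bar0)$, which fixes the multiple. ∎

## 8. Proof of Theorem E

By (15), $C_1=\sum z_\alpha z_\alpha^*$ is bounded, so $\mathcal W$ acts by bounded operators. Moreover, $\|C_1\|-C_1$ acts on $A_\mu$ by $t^{1-r}e_1(\bar\mu)/(1-Q)$. Let $\mathcal J$ be the closed ideal it generates.

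**Quantum dimensions.** Let $[A_\lambda]$ be the quantum dimension of $A_\lambda$. Put $u_0=Q^{b+1}t^{r-1}$, so that all $(u_0)_\lambda$ are positive. We claim that
$$[A_\lambda]=q^{(2-p)|\lambda|}\,n_\lambda P_\lambda(\bar0)\,(u_0)_\lambda.\tag{19}$$
The linear factors of Upmeier's formula for $\dim A_\lambda$ [Up] give the numbers $(\rho_{\mathfrak k},\alpha)$.

* For roots over $\frac12(\gamma_i-\gamma_k)$, they are $\frac a2(k-i)$ and the $a-1$ numbers $\frac a2(k-i-1)+l$, $1\le l<a$.
* For roots over $\frac12\gamma_i$, they are $\frac a2(r-i)+l$, $1\le l\le b$.

Weyl's formula then expresses $q^{(p-2)|\lambda|}[A_\lambda]$ as
$$t^{2n(\lambda)}\prod_i\frac{(Q^{\lambda_i+1}t^{r-i};Q)_b}{(Qt^{r-i};Q)_b}\prod_{i<k}\frac{1-Q^{\lambda_i-\lambda_k}t^{k-i}}{1-t^{k-i}}\cdot\frac{(Q^{\lambda_i-\lambda_k+1}t^{k-i-1};Q)_{a-1}}{(Qt^{k-i-1};Q)_{a-1}} .$$
Now (19) follows from $t^2=Q^a$ and the standard products [M, VI.6]
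$$P_\lambda(\bar0)=t^{n(\lambda)}\prod_{i<k}\frac{(t^{k-i+1};Q)_{\lambda_i-\lambda_k}}{(t^{k-i};Q)_{\lambda_i-\lambda_k}},$$
$$n_\lambda\,(Qt^{r-1})_\lambda=t^{n(\lambda)}\prod_{i<k}\frac{(Qt^{k-i};Q)_{\lambda_i-\lambda_k}}{(Qt^{k-i-1};Q)_{\lambda_i-\lambda_k}} .$$

**The Hardy space.** Let $\omega_\mu$ be the state on $\mathcal C$ given by compression to $A_\mu$ followed by the normalized right quantum trace. The form $\omega_\mu(h^*h')$ on $A$ is given by the normalized right partial trace of $m^*m$ on $A\otimes A_\mu$. It is therefore $U_{\mathfrak k}$-invariant. Taking the remaining quantum trace shows that on $A_\lambda$ it is the Fock product times
$$\sum_\nu g^\nu_{\lambda\mu}\frac{[A_\nu]}{[A_\lambda][A_\mu]} .$$
By Proposition 7 and (19), this is a convex combination of the numbers $(u_0)_\nu/\big((u_0)_\lambda(u_0)_\mu\big)$ with $\nu\supset\mu$ and $|\nu/\mu|=|\lambda|$. For $\mu=(N^r)$ and $N\to\infty$, it tends to $1/(u_0)_\lambda$.

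Let $\omega$ be a weak-$*$ cluster point of the states $\omega_{(N^r)}$. By (2), a word of length $d$ in the generators maps $A_{(N^r)}$ into $\bigoplus_{\nu_r\ge N-d}A_\nu$. On that space, $\|C_1\|-C_1$ has norm $O(Q^{N-d})$. So $\omega(\mathcal J)=0$.

The GNS representation of $\omega$ therefore factors through $\mathcal C/\mathcal J$. It contains the $A$-invariant subspace $H^2$, the completion of $A$ for the products $\langle\,,\rangle/(u_0)_\lambda$.

**$\mathcal J$ is a boundary ideal.** We adapt the classical argument by factorization of reproducing kernels. Let $H'$ be the completion of $A$ for the products $u_0^{-n}\langle\,,\rangle$ on $A_n$. Identity (10) at $u=u_0$, $v=0$ says exactly that multiplication is a coisometry from $H^2\otimes H'$ onto Fock space. It intertwines $h\otimes1$ with $h$ for $h\in A$. So for every matrix $h$ over $A$,
$$\|h\|_{\mathcal C}\le\|h\|_{B(H^2)}\le\|h\|_{\mathcal C/\mathcal J}\le\|h\|_{\mathcal C}.$$

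**$\mathcal J$ is the largest boundary ideal.** Take the left partial quantum trace of (4) with $\eta=0$. This gives
$$\sum_\alpha k_\alpha z_\alpha^*z_\alpha=\sum_\alpha k_\alpha+k\,C_1,$$
where the $k_\alpha>0$ are the weights of the trace and the scalar $k$ is the partial trace of $\sigma_{A_1,A_1}$. Evaluating that partial trace on the highest weight vector shows $k>0$. Hence each of $\sum z_\alpha z_\alpha^*$ and $\sum k_\alpha z_\alpha^*z_\alpha$ is congruent to its own norm modulo $\mathcal J$.

Let $\pi$ be a unital representation of $\mathcal C$ with kernel $\mathcal J$, and let $\mathcal J'$ be any boundary ideal. By Arveson's extension theorem, there is a unital completely positive map $\Psi$ on $\mathcal C$ that kills $\mathcal J'$ and agrees with $\pi$ on $\mathcal O$. The Schwarz inequality gives
$$\Psi(z_\alpha z_\alpha^*)\ge\pi(z_\alpha z_\alpha^*),\qquad\Psi(z_\alpha^*z_\alpha)\ge\pi(z_\alpha^*z_\alpha).$$
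Sum over $\alpha$, using the weights $k_\alpha$ in the second inequality. Since $\Psi$ is contractive, the previous paragraph forces equality throughout.

So every $z_\alpha$ lies in the multiplicative domain of $\Psi$. Hence $\Psi=\pi$ and $\mathcal J'\subset\mathcal J$. ∎
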